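# Modulation Instability and Weak Dissipation: An Elliptic Law for Many Unstable Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulation instability (MI) breaks a regular wave train into large waves, and in real media it does so while losing energy. When a single mode is unstable, weak loss shifts successive Fermi-Pasta-Ulam (FPU) recurrences by half a period. In the Lax spectrum of the nonlinear Schrödinger equation (NLSE), this shift is a small sideways splitting of one eigenvalue. We treat the case of many unstable modes and arbitrary total attenuation. For a class of symmetric wave trains, which includes carriers with arbitrarily small amplitude and frequency jitter, we prove that the spectrum is given by one semilinear elliptic equation in the limit of weak loss and long period. Near the plane wave the solution is explicit. When a fraction $s$ of the power remains, the eigenvalues lie on an ellipse with semi-axes $1-s$ and $s$. At half power it is a circle.

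## I. INTRODUCTION

FPU recurrence of modulated waves is very sensitive to dissipation. Kimmoun *et al.* [1] showed in a wave tank and in simulations that a weakly damped Akhmediev breather recurs with its maxima displaced by half a period. Gain leaves them in place [2]. Coppini, Grinevich and Santini [3] obtained leading-order formulas for both effects, and the critical losses at which the pattern switches were studied in [4]. The theory of [3] assumes one unstable mode and a small accumulated loss.

A long wave train has many unstable modes. Without loss it develops into a soliton condensate whose eigenvalues follow the Weyl distribution on the imaginary axis [5,6]. Fache *et al.* [7] found in a fiber loop that weak damping reshapes this spectrum into a semicircle, and noted that existing kinetic theories do not explain it. The closest theories are Whitham averaging for perturbed waves [8] and generalized hydrodynamics with a varying coupling [9,10]. The latter assumes local equilibrium.

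Here we solve the many-mode problem for arbitrary total attenuation, starting from the damped NLSE and making no statistical assumption on the evolving field. To our knowledge, the resulting elliptic law has not been obtained before.

## II. THEORETICAL BACKGROUND

We use the model of [1],

$$i\psi_\xi+\psi_{\tau\tau}+2|\psi|^2\psi=-i\mathfrak D\psi .\tag{1}$$

Solutions are smooth, $L$-periodic and even in $\tau$, like the breather. Brackets denote the average over a period. If the input power is $M=\langle|\psi|^2\rangle$, the power at distance $\xi$ is $sM$, where

$$s=e^{-2\mathfrak D\xi}.$$

Thus $s$ ranges over $I=(0,1]$ for loss and over $I=[1,\infty)$ for gain.

For $\mathfrak D=0$, Eq. (1) is the compatibility condition of $f_\tau=Xf$ and $f_\xi=Vf$, with

$$X=-i\lambda\sigma_3+iQ,\qquad Q=\begin{pmatrix}0&\psi\\ \bar\psi&0\end{pmatrix},$$

$$V=-2i\lambda^2\sigma_3+2i\lambda Q+\begin{pmatrix}i|\psi|^2&-\psi_\tau\\ \bar\psi_\tau&-i|\psi|^2\end{pmatrix}.$$

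Let $T(\lambda)$ be the transfer matrix over one period. The Lyapunov exponent $\gamma(\lambda)$ is $L^{-1}$ times the logarithm of its spectral radius, and it vanishes exactly on the Lax spectrum. We measure $\lambda$ in units of $s$ and write

$$\lambda=sz,\qquad z=x+iy,\qquad \Gamma(s,z)=\gamma(sz).$$

In the upper half-plane $\mathbb H$, the measure $\mu=\nabla^2\Gamma$ is the density of states. More precisely, $\mu/2\pi$ counts eigenvalues per unit of $\tau$, averaged over the Floquet phase.

The function $sy-\Gamma$ is nonnegative, superharmonic and zero on the real axis. Together with the standard expansion $\Gamma(iy)=sy-M/2y+o(1/y)$, this gives

$$\Gamma=sy-\int G(z,z')\,d\mu(z'),\qquad \int y\,d\mu=\frac{\pi M}{2},\tag{2}$$

where $G=\frac1{2\pi}\ln\left|\frac{z-\bar z'}{z-z'}\right|$. We shall often use $\int G\,dx=\min(y,y')$.

The plane wave $Ae^{i\Omega\tau}$ has

$$\gamma_{A,\Omega}=\operatorname{Im}\sqrt{(\lambda+\Omega/2)^2+A^2}.\tag{3}$$

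For the unit carrier, $\mu$ lies on the segment $[0,i]$ and has the Weyl density $m_W(y)=2y/\sqrt{1-y^2}$. Each unstable modulation frequency $0<\Omega<2$ allowed by the period corresponds to a double eigenvalue $i\sqrt{1-\Omega^2/4}$. This eigenvalue splits along the imaginary axis for unshifted recurrence and across the axis for shifted recurrence [3,11]. The spectral form of the result of [1] is therefore that loss pushes the eigenvalue off the axis.

## III. MANY UNSTABLE MODES IN THE PRESENCE OF DISSIPATION

Call $\mu_1=\rho(z)\,dx\,dy$ a *gas* if $\rho$ is even in $x$, has bounded support, and satisfies

$$0\le\rho\le Cy,\qquad \Gamma_1:=y-\int G\,d\mu_1\ge c_0y\tag{4}$$

for some $C,c_0>0$. A sequence of inputs $\psi_n$ *realizes* the gas if their measures $y\mu_n$ converge weakly to $y\mu_1$, including the total mass. These conditions concern the input only. Section IV gives examples.

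Put $m(y)=\int\rho\,dx$ and $U_1=\int_0^x\Gamma_1\,dx'$. Since $U_1$ is strictly increasing in $x$, the relations

$$\rho=\vartheta(U_1,y)\,\Gamma_1,\qquad F(u,y)=\int_0^u\vartheta(u',y)\,du'$$

define a bounded function $\vartheta\ge0$ and a function $F$ that is odd and nondecreasing in $u$.

**Theorem 1.** *Let $\psi_n$ realize a gas. For each $s\in I$, the problem*

$$\nabla^2U=F(U,y)\ \text{ in }\mathbb H,\qquad U|_{y=0}=0,\qquad U-sxy\ \text{ bounded}\tag{5}$$

*has exactly one continuous solution. Solve Eq. (1) with input $\psi_n$ up to the distance where $e^{-2\mathfrak D\xi}=s$. Let $\mathfrak D\to0$ and then $n\to\infty$. Then $\Gamma_n\to\partial_xU$ in $L^2_{\rm loc}$, and $y\mu_n\to y\,\nabla^2\partial_xU$ weakly. The limiting density of states has the $y$-marginal $m$ for every $s$.*

The double limit means that $\lim_n\limsup_{\mathfrak D\to0}$ of the error is zero. By the last statement, the distribution of $\operatorname{Im}\lambda$ is simply rescaled by $s$, as for isolated solitons, however dense the gas is.

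The $x$-derivative of Eq. (5) is $\nabla^2\Gamma=\vartheta\Gamma$. This is the dispersion relation of soliton gas theory [6] in its potential-theoretic form [12]. The function $\vartheta$ is the filling function of generalized hydrodynamics, and using $U$ as a coordinate follows an idea of [13]. Theorem 1 proves for Eq. (1) the adiabatic transport that is derived from local equilibrium in [9,10].

We now let the gas approach the carrier. For $s<1$, the map

$$z=\frac{1-s}{s}\,p+\sqrt{p^2-1}\tag{6}$$

sends the upper half $p$-plane conformally onto the exterior of a half-ellipse in $\mathbb H$. Set $\Gamma_*=\operatorname{Im}p$ outside the half-ellipse and $\Gamma_*=0$ inside it. For $s\ge1$, set $\Gamma_*=(s-1)y+\operatorname{Im}\sqrt{z^2+1}$. In both cases let $U_*=\int_0^x\Gamma_*\,dx'$.

**Theorem 2 (elliptic law).** *Suppose the gas is supported in $|x|\le\varepsilon$, and put*

$$\sigma=\sup_{y>0}\left|\int\min(y,y')\,(m-m_W)(y')\,dy'\right|.$$

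*Then, for every $s\in I$,*

$$|U-U_*|\le\varepsilon y+\sigma .\tag{7}$$

*As $\varepsilon,\sigma\to0$, the density of states therefore converges, in the original variable $\lambda$, to the image of the measure $d\Omega/2$ under*

$$\boxed{\ \lambda=\max(1-s,0)\,\frac{\Omega}{2}+is\sqrt{1-\frac{\Omega^2}{4}},\qquad -2<\Omega<2.\ }\tag{8}$$

Equation (8) has three immediate consequences.

1. Loss moves the whole unstable band off the imaginary axis. The displacement begins as $\mathfrak D\xi\,\Omega$ and grows to $\Omega/2$. Under gain the spectrum stays on the axis. This extends the distinction between shifted and unshifted recurrence to many modes and any total attenuation.
2. At $s=1/2$ the spectrum is a semicircle, with density proportional to $\operatorname{Im}\lambda$ per unit length. This is the circular condensate of El and Tovbis [6]. A loss of 3 dB thus converts their bound-state condensate into their circular one.
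3. Under loss, the power-weighted distribution of the frequency $2\operatorname{Re}\lambda$ is a Wigner semicircle of radius $2(1-s)$. As $s\to0$ it fills exactly the original MI band.

Some perturbation of the carrier is necessary. An exact plane wave remains a plane wave, with spectrum $\lambda\in[0,i\sqrt s]$. It violates Eq. (4), because its Lyapunov exponent vanishes on that segment. The main task of the proof is to show that an exponent that is initially positive remains so.

## IV. WAVE TRAINS THAT OBEY THE LAW

Fix $0<\varepsilon\le1$ and an integer $J$. Divide $[0,L/2]$ into $J^2$ equal intervals, labelled by $1\le j,k\le J$. On the interval $(j,k)$, give the wave the amplitude $1+\varepsilon j/J$ and the frequency $2\varepsilon k/J$. Extend it evenly, and smooth the amplitude and frequency monotonically over unit intervals at all junctions. The result is a carrier with

$$1\le|\psi|\le1+\varepsilon,\qquad |\partial_\tau\arg\psi|\le2\varepsilon .$$

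**Proposition 3.** *If $J\to\infty$ sufficiently slowly as $L\to\infty$, these inputs realize a gas. Its exponent $\Gamma_1$ is the average of Eq. (3) over $1\le A\le1+\varepsilon$ and $|\Omega|\le2\varepsilon$. It is supported in $|x|\le\varepsilon$ and has $\sigma\le5\varepsilon$.*

For these inputs, which have about $L/\pi$ unstable modes, the elliptic law therefore holds with error $O(\varepsilon)$ in the sense of Eq. (7).

## V. RELATION TO EXPERIMENTAL OBSERVATIONS

No experiments or simulations were carried out for this work. Equation (8) gives a mechanism for the change from a Weyl spectrum to a semicircular one reported in [7]. It also predicts, with no adjustable parameter, that the ratio of half-width to height is $(1-s)/s$. This could be tested by applying the direct scattering transform to envelopes recorded along a fiber loop or a long tank.

We have not made a quantitative comparison, since experiments use finite wave trains and finite rates. In particular, the bichromatic gas observed under gain in [7] does not appear in the limit studied here.

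## VI. SUMMARY

We have proved that weak dissipation deforms the spectrum of a dense wave train according to Eq. (5), and that near the plane wave the spectrum follows the ellipse (8). The small eigenvalue splitting behind phase-shifted recurrence thus grows into a deformation of the entire spectrum, known in closed form for every attenuation.

The result is a statement about the spectrum and does not give the positions of individual waves. The proof requires even inputs satisfying Eq. (4), and it takes $\mathfrak D\to0$ before $L\to\infty$, without a rate. We expect the same law for a carrier seeded by broadband noise, and we expect the ordinary Fourier spectrum to approach the semicircle as $s\to0$. Neither statement is proved here.

## APPENDIX: METHODS

### A. Averaging at fixed period.

The *spectral curve* is the two-sheeted surface on which the eigenvalues of $T$ are single valued.

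**Lemma.** *Fix the input. Every sequence $\mathfrak D\to0$ has a subsequence along which $\operatorname{tr}T$ converges locally uniformly in $(s,\lambda)$. The limiting $\Gamma$ satisfies Eq. (2) and is even in $x$. There is a function $b(s,z)$, odd in $x$, with*

$$\partial_s\Gamma=\partial_xb,\qquad |b|\le|y|\left(|x|+\tfrac12\sqrt{M/s}\right).\tag{A1}$$

*Here $\partial_xb$ is the classical derivative off the spectrum. For almost every $s$, the functions $\Gamma$ and $b$ continue harmonically to the spectral curve, and both change sign when the sheets are exchanged.*

*Proof.* The energy $H=\langle|\psi_\tau|^2-|\psi|^4\rangle$ obeys $H_\xi=2\mathfrak D(\langle|\psi|^4\rangle-H)$. By the Gagliardo-Nirenberg and Gronwall inequalities, $\psi$ is bounded in $H^1$ on compact ranges of $s$, uniformly in $\mathfrak D$. The undamped flow conserves $\operatorname{tr}T$, so $\operatorname{tr}T$ is uniformly Lipschitz in $s$. This gives the subsequence. For each $s$ the limit belongs to an even $H^1$ field of power $sM$, so Eq. (2) holds.

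Work away from the zeros of $(\operatorname{tr}T)^2-4$. Let $f$ be a Bloch solution with multiplier $e^{\kappa L}$. Let $g$ be the dual row solution, with $g_\tau=-gX$ and $gf=1$. First-order perturbation theory gives $\delta\kappa=\langle g\,\delta X\,f\rangle$. The loss contributes

$$-i\mathfrak DQ=\mathfrak D\left(2\lambda X_\lambda-\tfrac12V_\lambda\right)$$

to $X_\xi$. Hence, exactly,

$$\kappa_\xi=\mathfrak D\left(2\lambda\kappa_\lambda-\tfrac12\omega\right),\qquad \omega=\langle gV_\lambda f\rangle .\tag{A2}$$

Define $\beta=\langle\operatorname{Re}(f^\dagger Vf)/|f|^2\rangle$. The Hermitian part of $V$ is $\operatorname{Im}\lambda\,(4\operatorname{Re}\lambda\,\sigma_3-2Q)$, so

$$|\beta|\le|\operatorname{Im}\lambda|\,\big(4|\operatorname{Re}\lambda|+2\sqrt{sM}\big).\tag{A3}$$

Let $\partial$ denote differentiation in $\operatorname{Re}\lambda$ or $\operatorname{Im}\lambda$, and let a prime mark the other sheet. Put

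$$\mathcal A=\big\langle\operatorname{Re}(g\,\partial f)-\partial\ln|f|\big\rangle,\qquad \mathcal B=\left\langle\ln\frac{|f||f'|}{|\det(f,f')|}\right\rangle .$$

The integrands do not change when the Bloch solutions are multiplied by scalar functions. Thus $\mathcal A$ and $\mathcal B$ are smooth functionals of $\psi$. They and their derivatives are uniformly bounded on compact sets that avoid the limiting zeros.

Along the undamped flow we may take $f_\xi=Vf$ and $g_\xi=-gV$. Adding the loss gives

$$\mathcal A_\xi=\operatorname{Re}(\omega\,\partial\lambda)-\partial\beta+O(\mathfrak D),\qquad \mathcal B_\xi=\beta+\beta'+O(\mathfrak D).$$

Since $\partial_\xi=-2\mathfrak Ds\,\partial_s$, both left-hand sides tend to zero as distributions in $(s,\lambda)$.

Pass to weak limits of $\beta$ and $\omega$. They satisfy $d\beta=\operatorname{Re}(\omega\,d\lambda)$ and $\beta'=-\beta$, with $\omega$ holomorphic. So $\beta$ is harmonic, and Eq. (A3) makes its isolated singularities removable. No non-resonance condition has been used.

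Set $b=\beta(sz)/4s^2$ on the sheet where $\operatorname{Re}\kappa>0$. The real part of Eq. (A2) becomes $\partial_s\Gamma=\partial_xb$ wherever $\Gamma>0$. The Caccioppoli estimate (A5) below makes $\partial_xb$ locally square integrable. Applying the equation to $\max(\Gamma-\eta,0)$ and letting $\eta\downarrow0$ therefore extends it across the spectrum, which has zero area.

Finally, for even fields the map $f(\tau)\mapsto(\bar f_2,\bar f_1)(-\tau)$ sends $(\lambda,\operatorname{Re}\kappa,\beta)$ to $(-\bar\lambda,-\operatorname{Re}\kappa,\beta)$. This gives the stated parities. ∎

Harmonicity on the curve has three consequences. For every constant $c$, the functions $|c\Gamma\pm b|$ are single valued and subharmonic. Green's identity gives

$$\nabla\cdot(\Gamma\nabla b-b\nabla\Gamma)=0\tag{A4}$$

in distributions. Caccioppoli's inequality, with $0\le\Gamma\le s|y|$ and the bound on $b$, gives

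$$\int_K\left(|\nabla\Gamma|^2+|\nabla b|^2\right)dx\,dy\le C\tag{A5}$$

on every bounded set $K$. The constant is independent of $L$ and locally uniform in $s$.

### B. The limit of long periods.

For each $n$, take any limit $(\Gamma_n,b_n)$ given by the Lemma. By Eqs. (A1) and (A5), a subsequence of $\Gamma_n$ converges in $L^2_{\rm loc}$, locally uniformly in $s$, to a subharmonic function $\Gamma$. For subharmonic functions, convergence in $L^1_{\rm loc}$ implies convergence of the gradients in $L^1_{\rm loc}$ [14, Sec. 3.2].

Write $\mu_s=\nabla^2\Gamma$, $U=\int_0^x\Gamma\,dx'$ and $P=\int y\,m\,dy$. In the limit, Eq. (2) becomes

$$\frac{\Gamma}{y}=s-\int k(z,z')\,d\nu_s(z'),\qquad k=\frac{1}{4\pi yy'}\ln\left(1+\frac{4yy'}{|z-z'|^2}\right).\tag{A6}$$

Here $\nu_s$ is the vague limit of $y\mu_n$ on the closed half-plane. It equals $y\mu_s$ in $\mathbb H$ and has total mass at most $P$. The kernel is continuous off the diagonal, up to the boundary, and decays at infinity. Since $\Gamma$ determines $\nu_s$, the measure $\nu_s$ is vaguely continuous in $s$.

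Call $s$ *regular* if $\Gamma(s,\cdot)>0$ in $\mathbb H$ and the image of $\mu_s$ under $z\mapsto(U,y)$ is $\vartheta(u,y)\,du\,dy$. The value $s=1$ is regular by hypothesis.

At a regular $s$, the $y$-marginal of $\mu_s$ is $m$. Hence $y\mu_s$ carries the full mass $P$, the function $\Gamma$ is continuous, and

$$|U-sxy|\le\tfrac12\int\min(y,y')\,m\,dy',\qquad \nabla^2\Gamma=\vartheta(U,y)\,\Gamma .\tag{A7}$$

On the support of $\vartheta$ we have $|u|\le Cy$. The first relation then confines $\mu_s$ to $s|x|\le C$. The second bounds its density by a multiple of $y$, so $\Gamma/y$ is continuous up to the real axis. By Hopf's lemma, $\Gamma/y$ is positive on the axis too.

The set of regular values is closed in $I$. Along a convergent sequence of them, supports and densities are uniformly bounded, so $\Gamma$ converges locally uniformly. The identity for the image measure passes to the limit, and so does $\nabla^2\Gamma\le\|\vartheta\|_\infty\Gamma$. The strong maximum principle then gives $\Gamma>0$.

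### C. Persistence of a positive Lyapunov exponent.

We show that the set of regular values is also open. Let $s_*$ be regular. Consider $s$ on either side of it, with $t=|s-s_*|\le t_0\le1$.

Choose $R$ so that $\mu_{s_*}$ is supported in $|x|,y<R$, and put $K=[-3R,3R]\times(0,2R]$. Choose $\delta>0$ with $\Gamma(s_*,\cdot)\ge4\delta y$ on $K$, and $c$ with $|b_n|\le c\delta y$ on $K$. We require $t_0\le R/c$. Define

$$E(s)=\{z\in K:\Gamma\le\delta y\},\qquad D_h=\int_0^{t_0}\big|E\cap\{y\ge h\}\big|^{1/2}dt ,$$

where bars denote area. Constants $C$ below do not depend on $h$, $r$, $r_0$ or $t_0$.

*Step 1: removing the jumps.* The function $b_n$ changes sign across the spectrum. We replace it by a continuous function, setting

$$\hat b_n=\tfrac12\big(|c\Gamma_n+b_n|-|c\Gamma_n-b_n|\big),\qquad \hat\Gamma_n=\tfrac1{2c}\big(|c\Gamma_n+b_n|+|c\Gamma_n-b_n|\big).$$

These functions are bounded in $H^1(K)$. They equal $b_n$ and $\Gamma_n$ wherever $\Gamma_n\ge\delta y$. Since $c\hat\Gamma_n\pm\hat b_n$ are subharmonic, $|\nabla^2\hat b_n|\le c\nabla^2\hat\Gamma_n$ as measures.

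Let $b$ now denote a weak limit of $\hat b_n$. Equations (A1) and (A4) give

$$\partial_s\Gamma=\partial_xb+e_1,\qquad \nabla\cdot(\Gamma\nabla b-b\nabla\Gamma)=\nabla\cdot e_2,\qquad |\nabla^2b|\le c\nabla^2(\Gamma+e_3).\tag{A8}$$

The products converge because $\Gamma_n$ and $\nabla\Gamma_n$ converge strongly. Before the limit, the errors are supported in $\{\Gamma_n<\delta y\}$. Hence the $e_j$ vanish outside $E$, and Eq. (A5) gives $\|e_j(s)\|_{L^2(K)}\le C$.

*Step 2: a lower bound on the marginal.* Let $\chi$ be smooth and nonincreasing, equal to $1$ below $R$ and to $0$ above $3R/2$. Let $\Phi\ge0$ be smooth and supported in $[h,2R)$. The function $\phi=\Phi(y)\chi(|x|-ct)$ is supported in $K$ and satisfies $\phi_t=c|\phi_x|$. By Eq. (A8),

$$\frac{d}{dt}\int\phi\,d\mu_s\ge\int(\phi_t-c|\phi_x|)\,d\mu_s-c\left|\int e_3\nabla^2|\phi_x|\right|-\left|\int e_1\nabla^2\phi\right| .$$

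The first term on the right vanishes. The Cauchy-Schwarz inequality then gives

$$\int\phi\,d\mu_s\ge\int\Phi\,m\,dy-C\|\Phi\|_{C^2}D_h .\tag{A9}$$

*Step 3: the set $E$ is negligible.* We claim that, for small $h$,

$$D_h\le h^5\quad\Longrightarrow\quad D_{h/2}\le(h/2)^5 .\tag{A10}$$

Assume $D_h\le h^5$. Let $r\ge h/4$ and $0<y_0\le2R$. In Eq. (A9) take $\Phi=y\Phi_0$, where $0\le\Phi_0\le1$ is chosen as follows:

- It vanishes for $y\le h$, for $|y-y_0|\le r$ and for $y\ge3R/2$.
- It equals $1$ at the points of $[2h,R]$ with $|y-y_0|\ge2r$.

We can arrange $\|\Phi\|_{C^2}\le Ch^{-2}$. Since $\nu_s$ has mass at most $P$ and $m\le Cy$,

$$\nu_s\{|y-y_0|\le r\}\le\int y(1-\Phi_0)\,m\,dy+Ch^3\le Cr(y_0+r)^2 .\tag{A11}$$

Now take $z\in K$ with $y\ge h/2$, and split the integral in Eq. (A6) according to the distance $r=|z-z'|$.

(a) For $h/4\le r\le r_0$ we have $k\le C(y+r)^{-2}\ln(2+y/r)$. Summing Eq. (A11) over dyadic shells bounds this part by $Cr_0\ln(1/r_0)$. Fix $r_0$ so that this is at most $\delta$.

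(b) For $r>r_0$, insert a continuous cutoff that vanishes for $r\le r_0/2$. The resulting integral converges uniformly on $K$ as $s\to s_*$, and at $s_*$ it is at most $s_*-4\delta$. For small $t_0$, this part is therefore at most $s-3\delta$.

(c) The part with $r<h/4$ is at most

$$W(z)=\int_{r<h/4}\ln(C/r)\,d\varsigma(z'),$$

where $\varsigma=Cy'^{-2}\nu_s$, restricted to $y'\ge h/4$. By Eq. (A11), the disc $r<h/4$ has $\varsigma$-mass at most $C_1h$. The total mass of $\varsigma$ is at most $Ch^{-2}$. Jensen's inequality, used as in [15], gives

$$e^{W/C_1h}\le1+\frac{C}{C_1h}\int_{r<h/4}\frac{d\varsigma}{r}.$$

The integral of the right-hand side over $K$ is at most $Ch^{-3}$.

Together these bounds give $\Gamma/y\ge2\delta-W$, so $W\ge\delta$ on $E\cap\{y\ge h/2\}$. Chebyshev's inequality yields

$$|E\cap\{y\ge h/2\}|\le Ch^{-3}e^{-\delta/C_1h}.$$

This proves Eq. (A10) for all $h\le h_0$, with $h_0$ independent of $t_0$. Decrease $t_0$ until $D_{h_0}\le h_0^5$. Induction gives $D_h\le h^5$ for $h=2^{-j}h_0$ and all $j$. But $D_h$ can only increase as $h$ decreases. Hence $D_h=0$ for all $h>0$, and the $e_j$ vanish.

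*Step 4: exact transport.* Equation (A9) now holds without its error term. Since the total mass is at most $P$, the marginal of $\mu_s$ equals $m$, and $\mu_s$ is supported in $|x|\le5R/2$, $y\le R$.

In particular, discs of radius $r$ have $\mu_s$-mass at most $Cr$. Thus $\Gamma$ is continuous, and it satisfies $\Gamma\ge\delta y$ on $K$. Outside $K$ it is harmonic and nonnegative, so it is positive throughout $\mathbb H$.

Because $|\nabla^2b|\le c\mu_s$, the function $b$ is also continuous in $z$, locally uniformly in $s$. The second relation in Eq. (A8) reads $\Gamma\nabla^2b=b\,\mu_s$. With $v=b/\Gamma$, the first relation gives

$$\partial_s\mu_s=\partial_x(v\mu_s),\qquad \partial_sU=b=v\,\partial_xU .$$

The second equation uses the oddness of $b$ in $x$.

Let $\Psi(u,y)$ be smooth and compactly supported in $y>0$. The function $\Psi(U,y)$ and its derivatives in $s$ and $x$ are bounded and continuous in $z$. After mollification it is therefore an admissible test function, and

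$$\frac{d}{ds}\int\Psi(U,y)\,d\mu_s=\int\Psi_u\,(\partial_sU-v\,\partial_xU)\,d\mu_s=0 .$$

The image measure is constant, so every $s$ near $s_*$ is regular.

### D. Proof of Theorem 1.

The regular set is nonempty, open and closed, so it is all of $I$. The distributions $\nabla^2U$ and $F(U,y)$ are odd in $x$, and by Eq. (A7) they have the same $x$-derivative. They are therefore equal. The first relation in Eq. (A7) supplies the boundary conditions of Eq. (5).

Suppose $U$ and $\tilde U$ both solve Eq. (5). Since $F$ is nondecreasing, $\max(U-\tilde U,0)$ is subharmonic. It is bounded and zero on the real axis, so it vanishes. By symmetry, $U=\tilde U$.

All limit points therefore coincide, which proves convergence. No mass is lost in the limit, so the vague convergence of $y\mu_n$ is weak convergence. ∎

### E. Proof of Theorem 2.

For $s<1$, the substitution $p=(\zeta+\zeta^{-1})/2$ turns Eq. (6) into a Joukowski map that is univalent for $|\zeta|>1$. At infinity, $p=sz+O(1/z)$. The jump of the normal derivative of $\Gamma_*$ across the ellipse is $|dp/dz|$. Hence $\nabla^2\Gamma_*$ is the image of $dp$ on $[-1,1]$, which is Eq. (8) with $\Omega=2p$. On the ellipse $y=\sqrt{1-p^2}$, so the marginal is $m_W$.

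For $s\ge1$, the measure $\nabla^2\Gamma_*$ is the Weyl distribution itself. In both cases $\Gamma_*$ has the representation in Eq. (2), so $U_*-sxy$ is bounded.

Work in the quadrant $x,y>0$. There $U$ and $U_*$ are nonnegative, and they vanish on both axes. Integrating the densities of states in $x$ gives:

- $\nabla^2U_*\le m_W/2$, with equality where $U_*>0$.
- $\nabla^2U\le m/2$, with equality where $U>\varepsilon y$.

The second statement holds because $|U_1|\le\varepsilon y$ on the support of the gas.

Put $w=U-U_*$ and

$$q(y)=-\tfrac12\int\min(y,y')(m-m_W)\,dy' .$$

Then $q''=(m-m_W)/2$ and $|q|\le\sigma/2$.

Where $w-q-\sigma/2-\varepsilon y$ is positive, we have $U>\varepsilon y$, so this function is subharmonic there. Where $q-\sigma/2-w$ is positive, we have $U_*>0$, so that function is subharmonic there. Both are bounded above and nonpositive on the axes. By the Phragmén-Lindelöf principle, both are nonpositive everywhere. This proves Eq. (7).

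Applying $\nabla^2\partial_x$ gives convergence of the densities of states as $\varepsilon,\sigma\to0$. ∎

### F. Proof of Proposition 3.

Fix $J$. Let $\gamma^J$ be the mean of the exponents (3) over the plateaus, and let $M^J$ be their mean power. The transfer matrix of a plateau of length $\ell$ has norm $e^{\ell\gamma_{A,\Omega}+o(\ell)}$, and the junction matrices are bounded. Every subharmonic limit $\gamma_\infty$ as $L\to\infty$ therefore satisfies $\gamma_\infty\le\gamma^J$.

For almost every $y>1+\varepsilon$, Eq. (2) and Fatou's lemma give

$$\int(y-\gamma_\infty)\,dx\le\frac{\pi M^J}{2}=\int(y-\gamma^J)\,dx .$$

Thus $\gamma_\infty=\gamma^J$ for $y>1+\varepsilon$. The difference $\gamma_\infty-\gamma^J$ is subharmonic and nonpositive on the complement of finitely many vertical segments. This complement is connected, so the difference vanishes identically.

The powers also converge, so the measures $y\mu$ converge weakly. Letting $J\to\infty$ along a diagonal sequence gives the stated average.

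Its density is

$$\rho=\frac{y}{\varepsilon^2}\int_{\max(1,y)}^{1+\varepsilon}\frac{dA}{\sqrt{A^2-y^2}}\qquad(|x|<\varepsilon,\ y<1+\varepsilon),$$

and zero elsewhere. This is at most $Cy$. Averaging the elementary inequality

$$\operatorname{Im}\sqrt{z^2+A^2}\ge\frac{y|x|}{\sqrt{x^2+A^2}}$$

over the frequency shifts gives $\Gamma_1\ge c_0y$.

Finally, changing the amplitude from $1$ to $A$ multiplies $\int\min(y,y')\,m_W\,dy'$ by a factor between $1$ and $A^2$. This integral is at most $\pi/2$, so $\sigma\le\frac\pi2[(1+\varepsilon)^2-1]\le5\varepsilon$. ∎
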